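\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\ch}{ch}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Rf}{\mathbf{R}f_*}

\begin{document}
\title[Stability conditions on projective bundles over curves]
{A direct construction of stability conditions on projective bundles over curves}
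\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Sun's theorem that every $\mathbb{P}^2$-bundle
over a smooth projective curve carries locally finite Bridgeland
stability conditions. We list the semistable objects explicitly and
obtain the Harder-Narasimhan filtrations from those on the curve by a
single induction. No t-structure is tilted or glued. The proof works for
projective bundles of any rank and also gives the support property.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A basic problem about Bridgeland's stability conditions \cite{Bri1} is
to construct one on a given variety. For threefolds, Bayer, Macr\`i and
Toda \cite{BMT} proposed to tilt the category of coherent sheaves twice
and to prove an inequality for the third Chern character. Sun \cite{Sun}
adapted this method to threefolds fibred over a curve, using the theory
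of stability in families \cite{BLMNPS}. His main result
\cite[Theorem 1.1]{Sun} says that locally finite stability conditions
exist on the projectivization of any rank three vector bundle on a
complex smooth projective curve. Li \cite{Li} has since proved existence
on every smooth complex projective variety, by descending from products
of elliptic curves to projective spaces and then restricting to
subvarieties. Cheng \cite{Che} gave another proof of the descent.

The purpose of this paper is to deduce Sun's theorem directly from
slope-stability on the curve. We fix a complex smooth projective curve
$C$, a vector bundle $E$ of rank $r\geq2$ on $C$, and the projection
$f:\cX=\mathbb{P}(E)\rightarrow C$, normalized by $f_*\cO_{\cX}(1)=E$.
Let $H=c_1(\cO_{\cX}(1))$ and let $F$ be the class of a fiber. Sun's
theorem is contained in the case $r=3$ of the following statement.

\begin{theorem}[=Theorem \ref{main}]\label{intro}
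There is a locally finite stability condition on $\cX$ with central
charge
$$Z=-\big(H^{r-1}-(\deg E)H^{r-2}F\big)\ch_1+i\ch_0$$
whose semistable objects of phase $\phi\in(0,1]$ are the direct sums
$$\bigoplus_{j=0}^{r-1}f^*V_j\otimes\cO_{\cX}(j)[-2j],$$
where each $V_j$ is zero or a semistable sheaf of phase $\phi$ on $C$.
It has the support property with respect to the full Chern character.
\end{theorem}

The closest earlier work, and the shortest earlier route to Sun's
theorem that we know, is the gluing construction of Collins and
Polishchuk \cite{CP}. Uchiba \cite[Theorem 3.9]{Uch} carried it out for
ruled surfaces (see also \cite{DV}), and it works in any rank. A general
version with the support property is due to Halpern-Leistner, Jiang and
Robotis \cite[Section 3]{HJR}. That route has four stages. One proves
Orlov's semiorthogonal decomposition of $\D^b(\cX)$ \cite{Orl}, glues
t-structures along it \cite[Lemma 2.1]{CP}, proves the Harder-Narasimhan
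property in the glued heart \cite[Proposition 3.5]{CP}, and passes from
the heart to the derived category \cite[Proposition 5.3]{Bri1}. The last
three stages are repeated for each further component.

The stability condition of Theorem \ref{intro} is one that gluing also
produces. Our contribution is the proof, which replaces all four stages
by one induction. Its idea is as follows. To an object $\cG\in\D^b(\cX)$
we attach the $r$ complexes $\Rf(\cG(-j))[2j]$ on $C$, and we select
those of their Harder-Narasimhan factors that have the largest phase
$\phi$. By adjunction they give a map $\cA\rightarrow\cG$ from a
semistable object of phase $\phi$. We pass to the cone and repeat. The
shifts by $2j$ force the largest phase to drop each time, and a count of
factors shows that the process stops. The objects $\cA$ removed along
the way are the Harder-Narasimhan factors of $\cG$.

Several ingredients are borrowed. Shifting the components apart goes
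back to Macr\`i's work on exceptional collections \cite{Mac} and to
\cite{CP}. The two lemmas of Section \ref{S3} are the classical facts
behind the theorems of Beilinson \cite{Bei} and Orlov \cite{Orl}.
Measuring phases through a functor that detects zero objects is familiar
from Polishchuk's work \cite{Pol}, and the argument for local finiteness
is Bridgeland's \cite[Lemma 4.4]{Bri2}. We include proofs of everything
that we take from these sources.

\subsection*{Organization of the paper}
Section \ref{S2} contains the definitions and the standard example of a
curve. In Section \ref{S3} we prove two lemmas on functors between
$\D^b(C)$ and $\D^b(\cX)$. Theorem \ref{intro} is proved in Section
\ref{S4}.

\subsection*{Notation}
For a smooth projective variety $X$, the bounded derived category of
$\Coh(X)$ is $\D^b(X)$, and the cohomology sheaves of an object $\cG$
are $\mathcal{H}^q(\cG)$. The Grothendieck group of a triangulated
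category $\mathcal{D}$ is $\K(\mathcal{D})$. On $\cX$ we abbreviate
$\cG\otimes\cO_{\cX}(m)$ to $\cG(m)$. The indices $j$ and $k$ always lie
in $\{0,\dots,r-1\}$.

\section{Slope-stability on the base curve}\label{S2}
This section fixes the terminology. We use the original definition
\cite[Definition 1.1]{Bri1}, which agrees with the one in \cite{Sun} by
\cite[Proposition 5.3]{Bri1}.

\begin{definition}\label{def}
A stability condition on a triangulated category $\mathcal{D}$ consists
of a homomorphism $Z:\K(\mathcal{D})\rightarrow\mathbb{C}$ and full
additive subcategories $\cP(\phi)$, $\phi\in\mathbb{R}$, such that
\begin{enumerate}
\item[(a)] $Z(\cA)\in\mathbb{R}_{>0}\,e^{i\pi\phi}$ for
$0\neq\cA\in\cP(\phi)$;
\item[(b)] $\cP(\phi+1)=\cP(\phi)[1]$;
\item[(c)] $\Hom(\cP(\phi),\cP(\psi))=0$ for $\phi>\psi$;
\item[(d)] every $\cG\neq0$ has a Harder-Narasimhan (HN) filtration,
that is, a sequence
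$$0=\cG_0\rightarrow\cG_1\rightarrow\cdots\rightarrow\cG_n=\cG$$
whose factors $\Cone(\cG_{s-1}\rightarrow\cG_s)$ are non-zero objects of
$\cP(\phi_s)$, with $\phi_1>\cdots>\phi_n$.
\end{enumerate}
The non-zero objects of $\cP(\phi)$ are called semistable of phase
$\phi$.
\end{definition}

For an interval $I$, let $\cP(I)$ be the category generated under
extensions by the $\cP(\phi)$ with $\phi\in I$. If $I$ has length less
than one, this category is quasi-abelian, and its strict short exact
sequences are the exact triangles with all three vertices in $\cP(I)$
\cite[Lemma 4.3]{Bri1}.

\begin{definition}
A stability condition is locally finite if, for some $\varepsilon>0$,
every category $\cP((\phi-\varepsilon,\phi+\varepsilon))$ has finite
length. This means that none of its objects has an infinite chain of
successive proper strict subobjects, or of successive proper strict
quotients.

A stability condition on $\D^b(\cX)$ has the support property with
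respect to the full Chern character if $Z$ factors through $\ch$ and
there is a constant $c$ such that $\|\ch(\cA)\|\leq c|Z(\cA)|$ for all
semistable $\cA$. Here $\|\cdot\|$ is a fixed norm on
$H^*(\cX,\mathbb{R})$.
\end{definition}

On the curve we set $Z_C=-\deg+i\rank$. For $\phi\in(0,1)$, let
$\cP_C(\phi)$ consist of zero and the semistable vector bundles of slope
$-\cot(\pi\phi)$. Let $\cP_C(1)$ consist of the torsion sheaves, and
define the other $\cP_C(\phi)$ by (b). Then $(Z_C,\cP_C)$ is a stability
condition on $\D^b(C)$ \cite[Example 5.4]{Bri1}: one filters a complex
by its cohomology sheaves, and each sheaf by its classical
Harder-Narasimhan filtration. In particular, the HN factors of a sheaf
have phases in $(0,1]$.

For $V\in\D^b(C)$, let $\ell(V)$ be the number of HN factors of $V$ and
$\phi^+(V)$ the largest of their phases. We put $\ell(0)=0$ and
$\phi^+(0)=-\infty$. The map to $V\neq0$ from its first HN factor is
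non-zero. Together with (c), this shows that
\begin{equation}\label{test}
\phi^+(V)<\phi\quad\Longleftrightarrow\quad
\Hom(\cP_C(\psi),V)=0\ \text{ for all }\psi\geq\phi.
\end{equation}
Hence the condition $\phi^+<\phi$ is preserved by extensions.

\section{Pullbacks and pushforwards}\label{S3}
In this section we study the exact functors
\begin{align*}
\Phi_j&:\D^b(C)\rightarrow\D^b(\cX), & \Phi_jV&=(f^*V)(j)[-2j],\\
\Psi_j&:\D^b(\cX)\rightarrow\D^b(C), & \Psi_j\cG&=\Rf(\cG(-j))[2j].
\end{align*}
Note that $\Phi_j$ is left adjoint to $\Psi_j$.

\begin{lemma}\label{comp}
Let $V\in\D^b(C)$.
\begin{enumerate}
\item The unit $V\rightarrow\Psi_j\Phi_jV$ is an isomorphism.
\item If $j<k$, then $\Psi_k\Phi_jV=0$.
\item If $j>k$ and $V\in\cP_C(\phi)$, then
$\phi^+(\Psi_k\Phi_jV)<\phi-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The projection formula gives
$$\Psi_k\Phi_jV\cong V\otimes\Rf\cO_{\cX}(j-k)[-2(j-k)].$$
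The complex $\Rf\cO_{\cX}(m)$ is the vector bundle $\Sym^mE$ for
$m\geq0$, and is zero for $-r<m<0$ \cite[Ex. III.8.4]{Hart}. This proves
(1) and (2). In (3), let $n$ be the integer with $n<\phi\leq n+1$, so
that $V\in\Coh(C)[n]$. Then $\Psi_k\Phi_jV\in\Coh(C)[n']$ with
$n'=n-2(j-k)\leq n-2$. Its HN factors therefore have phases at most
$n'+1\leq n-1<\phi-1$.
\end{proof}

\begin{lemma}\label{zero}
If $\cG\in\D^b(\cX)$ satisfies $\Psi_k\cG=0$ for all $k$, then $\cG=0$.
\end{lemma}
\begin{proof}
By assumption $\Rf(\cG(m))=0$ for $-r<m\leq0$. The surjection
$(f^*E)(-1)\rightarrow\cO_{\cX}$ has the exact Koszul complex
$$0\rightarrow(f^*\wedge^rE)(-r)\rightarrow\cdots\rightarrow
(f^*E)(-1)\rightarrow\cO_{\cX}\rightarrow0.$$
Tensoring with $\cG(m)$ and applying $\Rf$, we see that $\Rf(\cG(m))$ is
an iterated extension of shifts of the objects
$\wedge^pE\otimes\Rf(\cG(m-p))$, $1\leq p\leq r$. By induction,
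$\Rf(\cG(m))=0$ for all $m\geq0$.

Suppose that $\cG\neq0$, and let $\mathcal{M}=\mathcal{H}^q(\cG)$ be its
lowest non-zero cohomology sheaf. Since $f_*$ is left exact,
$f_*(\mathcal{M}(m))=\mathcal{H}^q(\Rf(\cG(m)))=0$ for $m\geq0$. But
$\cO_{\cX}(1)$ is relatively ample, so
$f^*f_*(\mathcal{M}(m))\rightarrow\mathcal{M}(m)$ is surjective for
$m\gg0$ \cite[Theorem III.8.8]{Hart}. This is a contradiction.
\end{proof}

\section{Construction of the stability condition}\label{S4}
We now define the stability condition and verify the axioms. Put
$$\gamma=H^{r-1}-(\deg E)H^{r-2}F.$$
From $H^r=\deg E$, $H^{r-1}F=1$ and $F^2=0$ we get $\gamma F=1$ and
$\gamma H=0$.

\begin{definition}
Let $Z=-\gamma\ch_1+i\ch_0$. For $\phi\in\mathbb{R}$, let
$\cP(\phi)\subset\D^b(\cX)$ be the full additive subcategory of objects
isomorphic to $\bigoplus_j\Phi_jV_j$ with all $V_j\in\cP_C(\phi)$.
\end{definition}

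\begin{theorem}\label{main}
The pair $(Z,\cP)$ is a locally finite stability condition on
$\D^b(\cX)$. It has the support property with respect to the full Chern
character.
\end{theorem}
\begin{proof}
\textbf{Step 1.} Axioms (a), (b) and (c) of Definition \ref{def} hold.
\medskip

The shift in $\Phi_j$ is even, so
\begin{equation}\label{chern}
\ch(\Phi_jV)=\big(\rank V+(\deg V)F\big)e^{jH}.
\end{equation}
Since $\gamma F=1$ and $\gamma H=0$, this gives $Z(\Phi_jV)=Z_C(V)$, and
(a) follows. Axiom (b) is clear. For (c), let $V\in\cP_C(\phi)$ and
$W\in\cP_C(\psi)$ with $\phi>\psi$. Lemma \ref{comp} shows that
$\phi^+(\Psi_k\Phi_jW)\leq\psi$ for all $j$ and $k$. Hence, by
\eqref{test},
$$\Hom(\Phi_kV,\Phi_jW)=\Hom(V,\Psi_k\Phi_jW)=0.$$

\medskip
\textbf{Step 2.} Axiom (d) holds.
\medskip

For $\cG\in\D^b(\cX)$, set
$$\theta(\cG)=\max_k\phi^+(\Psi_k\cG),\qquad
L(\cG)=\big(\ell(\Psi_{r-1}\cG),\dots,\ell(\Psi_0\cG)\big)
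\in\mathbb{Z}_{\geq0}^r.$$
The lexicographic order on $\mathbb{Z}_{\geq0}^r$ is a well-order. We
show by induction on $L(\cG)$ that every $\cG\neq0$ has an HN filtration
whose first factor has phase $\theta(\cG)$.

By Lemma \ref{zero}, $\phi:=\theta(\cG)$ is a real number. Let $V_k$ be
the first HN factor of $\Psi_k\cG$ if $\phi^+(\Psi_k\cG)=\phi$, and let
$V_k=0$ otherwise. Some $V_k$ is non-zero, and we have exact triangles
$$V_k\xrightarrow{u_k}\Psi_k\cG\rightarrow W_k\rightarrow V_k[1],
\qquad V_k\in\cP_C(\phi),\quad\phi^+(W_k)<\phi.$$
The maps adjoint to the $u_k$ define a morphism $a$, which we complete
to an exact triangle
$$\cA:=\bigoplus_j\Phi_jV_j\xrightarrow{a}\cG\rightarrow\cB
\rightarrow\cA[1].$$
By Lemma \ref{comp}(1) and (2),
$$\Psi_k\cA\cong V_k\oplus R_k,\qquad\text{where }\
R_k=\bigoplus_{j>k}\Psi_k\Phi_jV_j.$$
In particular, $\cA$ is a non-zero object of $\cP(\phi)$. The summand
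$V_k$ is embedded by the unit of adjunction, so the composition
$V_k\rightarrow\Psi_k\cA\xrightarrow{\Psi_ka}\Psi_k\cG$ is $u_k$. The
octahedral axiom for this composition gives an exact triangle
\begin{equation}\label{key}
R_k\rightarrow W_k\rightarrow\Psi_k\cB\rightarrow R_k[1].
\end{equation}
We draw two conclusions from it.

First, $\theta(\cB)<\phi$. Indeed, $\phi^+(W_k)<\phi$ by construction,
and $\phi^+(R_k[1])<\phi$ by Lemma \ref{comp}(3). So their extension
$\Psi_k\cB$ also has $\phi^+<\phi$.

Second, $L(\cB)<L(\cG)$. Indeed, let $m$ be the largest index with
$V_m\neq0$. For $k\geq m$ we have $R_k=0$, and hence
$\Psi_k\cB\cong W_k$. Thus $\ell(\Psi_k\cB)=\ell(\Psi_k\cG)$ for $k>m$,
while $\ell(\Psi_m\cB)=\ell(\Psi_m\cG)-1$.

If $\cB=0$, then $\cG\cong\cA$ and we are done. Otherwise, by induction,
$\cB$ has an HN filtration $0=\cB_0\rightarrow\cdots\rightarrow\cB_n=\cB$
with all phases at most $\theta(\cB)<\phi$. We pull it back to $\cG$ in
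the usual way. For $0\leq s\leq n$ put
$\cG_{s+1}=\Cone(\cB_s\rightarrow\cA[1])[-1]$, so that $\cG_1\cong\cA$
and $\cG_{n+1}\cong\cG$. For $1\leq s\leq n$, the octahedral axiom gives
a map $\cG_s\rightarrow\cG_{s+1}$ with the same cone as
$\cB_{s-1}\rightarrow\cB_s$. This is an HN filtration of $\cG$ with
first factor $\cA$.

\medskip
\textbf{Step 3.} Local finiteness and the support property hold.
\medskip

Fix $\phi$, and put $I=(\phi-\frac13,\phi+\frac13)$ and
$h=\operatorname{Re}(e^{-i\pi\phi}Z)$. By Step 1, the central charge of
a semistable object is a non-zero element of $\mathbb{Z}+i\mathbb{Z}$.
Hence $h\geq\cos(\pi/3)=\frac12$ on semistable objects with phase in
$I$. As $h$ is additive on exact triangles, $h\geq\frac12$ on every
non-zero object of $\cP(I)$. Passing to a proper strict subobject or
quotient in $\cP(I)$ therefore lowers $h$ by at least $\frac12$. Since
$h\geq0$ on $\cP(I)$, this category has finite length.

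Finally, by \eqref{chern}, $\ch(\Phi_jV)$ is an $\mathbb{R}$-linear
function of $Z_C(V)$. So there is a constant $c$ with
$\|\ch(\Phi_jV)\|\leq c|Z_C(V)|$ for all $j$ and $V$. If
$\cA=\bigoplus_j\Phi_jV_j$ with all $V_j\in\cP_C(\phi)$, then the
numbers $Z_C(V_j)$ lie on one ray, and
\[\|\ch(\cA)\|\leq c\sum_j|Z_C(V_j)|=c|Z(\cA)|.\qedhere\]
\end{proof}

\begin{remark}
Orlov's decomposition
$\D^b(\cX)=\langle\Phi_0\D^b(C),\dots,\Phi_{r-1}\D^b(C)\rangle$ was not
assumed; it follows from Lemma \ref{comp} and Step 2. In the language of
\cite{CP}, the pair $(Z,\cP)$ is glued along it from $r$ copies of
$(Z_C,\cP_C)$. For $r=2$ it is, up to a twist and a shift, one of
Uchiba's stability conditions, and the formula for $Z$ is a special case
of \cite[Proposition 3.5]{Uch}.
\end{remark}

\begin{remark}
Let $r=3$, and let $x$ be a point of a fiber $F$. Applied to $\cO_x$,
Step 2 recovers the Koszul resolution of $x$ in $F\cong\mathbb{P}^2$.
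The HN factors are $\cO_F(2)$, $\cO_F(1)^{\oplus2}[1]$ and $\cO_F[2]$,
of phases $5$, $4$ and $3$, and $Z(\cO_x)=-1+2-1=0$. So $(Z,\cP)$ is not
one of the doubly tilted stability conditions of \cite{Sun}. Our proof
of the existence theorem neither uses nor reproves the results on double
tilts and the Bogomolov-Gieseker type inequalities from which it is
derived there.
\end{remark}

\end{document}
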